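# An elementary proof of the Harbourne–Huneke containments and Chudnovsky's inequality for many general points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisui, Grifo, Hà and Nguyễn proved the stable Harbourne–Huneke containments and Chudnovsky's conjecture for sufficiently many general points of $\mathbb P^N$. We give a short, self-contained proof by polynomial interpolation and dimension counting. It is the same in every characteristic. The required open set of configurations is defined by two explicit matrices having full rank.

## 1. Introduction

Let $K$ be an algebraically closed field of any characteristic, let $N\ge 3$, and put $S=K[x_0,\dots,x_N]$ and $\mathfrak m=(x_0,\dots,x_N)$. A finite set $X\subset\mathbb P^N$ has ideal $I=\bigcap_{p\in X}I(p)$ and symbolic powers $I^{(m)}=\bigcap_{p\in X}I(p)^m$. We write $\alpha(\cdot)$ for the least degree of a nonzero form in a homogeneous ideal.

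**Theorem.** *Let $s\ge 4^N$ and $k=\lfloor s^{1/N}\rfloor$. There is a single dense open set of configurations of $s$ points in $\mathbb P^N$ on which all of the following hold:*

* **(a)** $I^{(Nr)}\subseteq \mathfrak m^{r(N-1)}I^r$ *for all $r\ge 1$;*
* **(b)** $I^{(Nr-N+1)}\subseteq \mathfrak m^{(r-1)(N-1)}I^r$ *for all $r\ge 2Nk$;*
* **(c)** $\alpha(I^{(m)})/m\ge(\alpha(I)+N-1)/N$ *for all $m\ge1$.*

The containments were conjectured by Harbourne and Huneke [HaHu], and the inequality by Chudnovsky [Chu].

The Theorem contains the main theorem of Bisui, Grifo, Hà and Nguyễn [BGHN, Theorems 4.8 and 5.1]. That theorem gives (c), and (a) for $r\ge r(s,N)$, when $s\ge4^N$. It gives (b) for $r\ge r(s,N)$ when $\operatorname{char}K=0$ and $s\ge\binom{N^2+N}{N}$. Our range includes this one, since $\binom{N^2+N}{N}\ge (N+1)^N\ge4^N$.

### Previous results and proofs

The difficulty is to control infinitely many exponents on one open set.

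The proof in [BGHN] starts from a degree bound of Dumnicki and Tutaj-Gasińska [DT] for very general points, and transfers it to generic points using [FMX]. A theorem on the regularity of powers [GGP, Cha] turns the bound into one containment. This containment is specialized by Krull's theory. It is then propagated to all large exponents by Johnson's refinement [J] of the Ein–Lazarsfeld–Smith and Hochster–Huneke theorem. Bisui and Nguyễn [BN] extended the stable containments to every $s$ by proving finer bounds for generic points.

In 2026, Hà and Sivakumar [HS] proved Demailly's inequality, and hence (c), for every finite set in characteristic zero. They use Frobenius decompositions, Hasse derivatives and reduction modulo $p$. Pokora and Szemberg [PS] extended the result to every positive characteristic.

Malara [M] then proved (a) for every $r$ and every number of general points. His is the shortest derivation of the containment that we know. It has three inputs: the generic bound of [BN], Demailly's inequality, and the theorem on the regularity of powers. For $s\ge4^N$ the first input can be replaced by [DT], but the other two are still used.

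### What is new

The contribution is the proof, given in Sections 2–4. It uses none of the results above. In particular, it needs no uniform containment theorem, Frobenius map, reduction modulo $p$, generic points, specialization of ideals, or Castelnuovo–Mumford regularity.

Earlier proofs start from the non-existence of polynomials with given multiplicities. We start from the existence of polynomials with given Taylor expansions. Existence is an open condition, it is witnessed on a grid by one formula, and it passes to all higher orders by multiplying polynomials. A dimension count then bounds every $\alpha(I^{(m)})$ at once.

Section 5 is not needed for the Theorem. It recovers the expected resurgence theorem of [BGHN], and it shows that (b) holds for all $r\ge1$ when $s$ is large. We do not reprove the results of [BN, M] for small $s$, or those of [HS, PS] for arbitrary configurations.

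### Sources of the ideas

Lemma 1 is an elementary form of the standard relation between separation of jets, Seshadri constants and multiplicities of divisors; see [De] and [L, §5.1]. It plays the role of openness of ampleness. Specializing $k^N$ points to a grid is a familiar device; compare [E].

The statement of Proposition 3 is known. It follows from [GGP, Cha], and its use for containments goes back to [BH, HaHu]. We prove it directly. Binomial estimates like the one in Section 4 also appear in [DT, BGHN].

### Notation

We work in the chart $\mathbb A^N=\{x_0=1\}$. Let $A=K[x_1,\dots,x_N]$, and let $P_d\subset A$ be the space of polynomials of degree at most $d$. Its dimension is
$$b(d)=\binom{d+N}{N}.$$
For a finite set $X\subset\mathbb A^N$, let $\mathfrak n_p\subset A$ be the maximal ideal of $p\in X$, and let $J=\bigcap_{p\in X}\mathfrak n_p$. The Chinese remainder theorem gives
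$$J^m=\bigcap_{p\in X}\mathfrak n_p^m,\qquad A/J^m=\bigoplus_{p\in X}A/\mathfrak n_p^m.$$
Setting $x_0=1$ identifies $S_d$ with $P_d$, and $(I^{(m)})_d$ with $J^m\cap P_d$.

A property holds for a *general* set of $s$ points if it holds on a nonempty open set of tuples of distinct points in $(\mathbb A^N)^s$. A finite intersection of such open sets is open and dense in $(\mathbb P^N)^s$. Intersecting over all reorderings of the points gives a dense open set of unordered configurations, so this is the usual meaning of the word.

## 2. One open condition bounds all symbolic powers

Say that $X$ satisfies $T(d,n)$ if the Taylor map
$$P_d\longrightarrow A/J^{n+1}=\bigoplus_{p\in X}A/\mathfrak n_p^{n+1}$$
is surjective. The summand at $p$ has the basis $(x-p)^a$, where $a\in\mathbb N^N$ and $|a|\le n$. In these bases, the matrix entries of the map are polynomials in the coordinates of the points. Hence **$T(d,n)$ is an open condition.**

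Call $h\in A$ a *$(p,a)$-separator* if
$$h\equiv (x-p)^a \pmod{\mathfrak n_p^{|a|+1}}\qquad\text{and}\qquad h\in\mathfrak n_q^{|a|+1}\ \text{ for all } q\in X\setminus\{p\}.$$
Then **$T(d,n)$ holds if and only if $P_d$ contains a $(p,a)$-separator for all $p\in X$ and $|a|\le n$.** Indeed, preimages of the basis vectors are separators. Conversely, the images of the separators, ordered by $|a|$, form a triangular matrix with ones on the diagonal.

**Lemma 1.** *Suppose that $X$ satisfies $T(d,n)$, where $d,n\ge1$. Then for every $m\ge1$, every nonzero $f\in J^m$ satisfies*
$$\deg f\ \ge\ |X|\,(n/d)^{N-1}\,m .$$

*Proof.* The product of a $(p,a)$-separator and a $(p,a')$-separator is a $(p,a+a')$-separator. Every multi-index of size at most $tn$ is a sum of $t$ multi-indices of size at most $n$. So $X$ satisfies $T(td,tn)$ for every $t\ge1$.

Let $e=\deg f$, take $t$ large, and put $Q=A/J^{tn+1}$. The surjection $P_{td}\to Q$ induces a surjection
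$$P_{td}/fP_{td-e}\longrightarrow Q/fQ .$$
Since $f\in J^m$, the space $fQ$ is a quotient of $A/J^{tn-m+1}$. Comparing dimensions gives
$$b(td)-b(td-e)\ \ge\ |X|\,\bigl(b(tn)-b(tn-m)\bigr).$$
Divide by $t^{N-1}/(N-1)!$ and let $t\to\infty$. The result is $e\,d^{N-1}\ge |X|\,m\,n^{N-1}$. ∎

**Proposition 2.** *Let $k\ge1$ be an integer, let $s\ge k^N$, and let $c<k$ be a real number. A general set of $s$ points satisfies*
$$\alpha(I^{(m)})\ge cm\quad\text{simultaneously for all } m\ge1 .$$

*Proof.* Choose $n\ge1$ so large that $k\bigl(\frac{n}{n+N}\bigr)^{N-1}\ge c$, and put $d=k(n+N)$.

Take $E\subset K$ with $|E|=k$. For $z\in E$, let $\ell_z$ be the one-variable Lagrange polynomial of degree $k-1$ that equals $1$ at $z$ and vanishes on $E\setminus\{z\}$. For $p\in E^N$ and $|a|\le n$, put
$$h=\prod_{i=1}^N (x_i-p_i)^{a_i}\,\ell_{p_i}(x_i)^{a_i+1}.$$
Its degree is $k|a|+N(k-1)\le d$, and its lowest term at $p$ is $(x-p)^a$. At a point $q\in E^N$, the $i$-th factor vanishes to order $a_i$ if $q_i=p_i$, and to order $a_i+1$ otherwise. So $h$ is a $(p,a)$-separator for the grid $E^N$, and the grid satisfies $T(d,n)$.

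By openness, the first $k^N$ points of a general $s$-tuple satisfy $T(d,n)$. Lemma 1, applied to these points, gives
$$\alpha(I^{(m)})\ge k^N(n/d)^{N-1}m\ge cm\qquad\text{for all } m.\qquad ∎$$

## 3. From degrees to containments

**Proposition 3.** *Let $\sigma\ge1$ be an integer with $s\le b(\sigma-1)$. A general set of $s$ points satisfies, simultaneously for all integers $m\ge r\ge1$ and $j\ge0$,*
$$\alpha(I^{(m)})\ge r\sigma+j\quad\Longrightarrow\quad I^{(m)}\subseteq\mathfrak m^jI^r .$$

*Proof.* Since $K$ is infinite, evaluations at points span the dual of $P_{\sigma-1}$, so some $s$ of them are independent. Thus a general $X$ satisfies $T(\sigma-1,0)$. Fix such an $X$.

Put $V=J\cap P_\sigma$ and $V'=J\cap P_{\sigma-1}$. For each monomial $u\in A$ of degree $\sigma$, interpolation gives an element
$$g_u\in V\quad\text{with}\quad g_u-u\in P_{\sigma-1}.$$
The space $V$ is spanned by $V'$ and the $g_u$. Dividing an element of $J$ by the $g_u$ leaves a remainder in $V'$, so $V$ generates $J$. Therefore
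$$J^r=\bigcup_{j\ge0}W_j,\qquad\text{where } W_j=V^rP_j\subseteq P_{r\sigma+j}.$$
Here a product of vector spaces means the span of the products of their elements.

*Claim. If $j\ge1$ and $f\in W_j$ has degree less than $r\sigma+j$, then $f\in W_{j-1}$.*

Since $x_iV'\subseteq V$ for every $i$, the space $W_j/W_{j-1}$ is spanned by the classes of the products
$$g_{u_1}\cdots g_{u_r}\,v,\qquad v\text{ a monomial of degree } j. \tag{1}$$
For any monomial $w$ of degree $\sigma-1$, cancellation of the top terms gives
$$x_i\,g_{x_lw}-x_l\,g_{x_iw}\in J\cap P_\sigma=V .$$
So the class of (1) does not change when a variable of $v$ is exchanged with a variable of one of $u_1,\dots,u_r$.

Write $u_1,\dots,u_r,v$ one after another as a word in the variables. As $j\ge1$, the last letter belongs to $v$. Exchanging it with any other letter therefore preserves the class, and these transpositions generate all permutations of the word. Hence the class of (1) depends only on the monomial $u_1\cdots u_rv$, which is the top-degree part of (1).

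It follows that $f$ is congruent modulo $W_{j-1}$ to a linear combination of products (1) with distinct top monomials. Neither $f$ nor any element of $W_{j-1}$ has a term of degree $r\sigma+j$, so all the coefficients vanish. This proves the Claim.

Repeated use of the Claim gives $J^r\cap P_{r\sigma+j}=V^rP_j$ for all $j\ge0$. After homogenizing, this reads
$$(I^{(r)})_{r\sigma+j}=(I_\sigma)^r\,S_j .$$
Thus every form in $I^{(r)}$ of degree at least $r\sigma+j$ lies in $\mathfrak m^jI^r$. Since $I^{(m)}\subseteq I^{(r)}$, the proposition follows. ∎

## 4. Proof of the Theorem

Let $\delta\ge0$ be an integer. In the product $b(\delta)=\prod_{i=1}^N\frac{\delta+i}{i}$, pair the factors indexed by $i$ and $N+1-i$. Since $i(N+1-i)\le (N+1)^2/4$, we get
$$b(\delta)=\prod_{i=1}^N\Bigl(1+\frac{\delta(\delta+N+1)}{i(N+1-i)}\Bigr)^{1/2}\ \ge\ \Bigl(1+\frac{2\delta}{N+1}\Bigr)^{N}. \tag{2}$$

Put
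$$\sigma=N(k-1),\qquad c=k-\frac1{2N}.$$
Because $k\ge4$ and $N\ge3$,
$$2(\sigma-1)-k(N+1)=(k-2)(N-1)-4\ge0 .$$
So (2) gives $b(\sigma-1)\ge(k+1)^N>s$. Also $s\ge k^N$. Hence Propositions 2 and 3 both apply, and we take $X$ in the intersection of their two open sets. Note that $\sigma+N-1=Nk-1$.

**(a)** For every $r\ge1$,
$$\alpha(I^{(Nr)})\ge r\bigl(Nk-\tfrac12\bigr)\ge r\sigma+r(N-1).$$
Proposition 3 gives $I^{(Nr)}\subseteq\mathfrak m^{r(N-1)}I^r$.

**(b)** For $r\ge 2Nk$ we have $Nr-N\ge r$ and
$$\alpha(I^{(Nr-N)})\ge (r-1)\bigl(Nk-\tfrac12\bigr)\ge r(Nk-1)=r\sigma+r(N-1).$$
Proposition 3 gives the middle inclusion in
$$I^{(Nr-N+1)}\subseteq I^{(Nr-N)}\subseteq \mathfrak m^{r(N-1)}I^r\subseteq\mathfrak m^{(r-1)(N-1)}I^r .$$

**(c)** Since $b(\sigma)>s$, we have $\alpha(I)\le\sigma$. So for every $m\ge1$,
$$\frac{\alpha(I^{(m)})}{m}\ge k-\frac1{2N}>\frac{\sigma+N-1}{N}\ge\frac{\alpha(I)+N-1}{N}.\qquad ∎$$

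## 5. Further consequences

### 5.1. Fewer points

The hypothesis $s\ge4^N$ was used only to obtain $s\le b(\sigma-1)=\binom{Nk-1}{N}$. This inequality also holds in the following cases.

* For $k=3$ and $N\ge5$, the computation in Section 4 applies unchanged.
* For $k=3$ and $N=4$, we have $\binom{11}{4}=330\ge4^4$.
* For $k=2$ and $N\ge9$, we have $\binom{2N-1}{N}\ge3^N$. Indeed $\binom{17}{9}=24310\ge3^9$, and the ratio of consecutive binomial coefficients is $2(2N+1)/(N+1)\ge3$.

So the Theorem also holds for $s\ge3^N$ when $N\ge4$, and for $s\ge2^N$ when $N\ge9$. These are the additional ranges of [BGHN, Remark 4.9].

### 5.2. Expected resurgence

The resurgence of $I$ is $\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\}$. The next statement is [BGHN, Theorem 4.2 and Corollary 4.4]. Bisui, Hà and Mahato [BHM] have recently proved expected resurgence for all radical ideals of big height at least two in regular rings, by much deeper methods.

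**Corollary 4.** *For every $s\ge1$, a general set of $s$ points in $\mathbb P^N$ has $\rho(I)<N$. Hence, for every integer $C$, we have $I^{(Nr-C)}\subseteq I^r$ for all $r\gg0$.*

*Proof.* It suffices to find $\sigma$ and $c$ such that $s\le b(\sigma-1)$, $\sigma<Nc$, and a general set satisfies $\alpha(I^{(m)})\ge cm$ for all $m$. Proposition 3 with $j=0$ then gives $\rho(I)\le\max(1,\sigma/c)<N$.

Take $k=\lfloor s^{1/N}\rfloor$, $\sigma=Nk-1$ and $c=k-\frac1{2N}$. By Proposition 2, only the inequality $s\le b(Nk-2)$ needs checking. It follows from (2) when $k(N-1)\ge4$. Otherwise $k=1$ and $N\in\{3,4\}$. For $N=4$ we have $s\le15=b(2)$. For $N=3$ the inequality holds if $s\le4=b(1)$.

The remaining cases are $N=3$ and $5\le s\le7$. Here take $\sigma=3$, so that $b(\sigma-1)=10$. By the grid computation in Proposition 2, a $2\times2\times2$ grid satisfies $T(66,30)$. So do any five of its points, and hence so do five general points. Lemma 1 gives $c=5(30/66)^2=125/121>1$, as required. ∎

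### 5.3. The second containment for all exponents

The containment in (b) is known for all $r\ge1$ for general points of $\mathbb P^3$ in characteristic zero [Du]. Malara [M, §7.3] raises the question of such a statement in higher dimensions. Propositions 2 and 3 give it for large $s$.

**Corollary 5.** *For each $N\ge3$ there is $s_0(N)$ such that a general set of $s\ge s_0(N)$ points in $\mathbb P^N$ satisfies*
$$I^{(Nr-N+1)}\subseteq\mathfrak m^{(r-1)(N-1)}I^r\quad\text{simultaneously for all } r\ge1 .$$

*Proof.* Take $\sigma=\lceil (N!\,s)^{1/N}\rceil$ and $c=s^{1/N}-1$. Then $b(\sigma-1)\ge\sigma^N/N!\ge s$ and $c<\lfloor s^{1/N}\rfloor$, so both propositions apply.

The inequality of arithmetic and geometric means gives $(N!)^{1/N}<(N+1)/2<N$. Hence, for all large $s$,
$$(N+1)c\ge2\sigma+N-1\qquad\text{and}\qquad Nc\ge\sigma+N-1 .$$
For $r\ge2$, add $r-2$ times the second inequality to the first. This gives
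$$\alpha(I^{(Nr-N+1)})\ge(Nr-N+1)c\ge r\sigma+(r-1)(N-1),$$
and Proposition 3 yields the containment. The case $r=1$ is trivial. ∎
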